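\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\title[Harmonic Weyl tensor and nonnegative curvature]{Rigidity of compact manifolds with harmonic Weyl tensor\\ and nonnegative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact analytic Riemannian manifold of dimension five or six with harmonic Weyl tensor and nonnegative sectional curvature is locally conformally flat or has parallel Ricci tensor. If the curvature is positive, it is therefore Einstein or conformal to a spherical space form. No pinching is imposed, the scalar curvature is not assumed constant, and the lower curvature bound is optimal. In every dimension $n\geq4$ we obtain the same conclusion when the Ricci tensor has at most two distinct eigenvalues everywhere, or at least $n-2$ somewhere. If it has $n$ distinct eigenvalues at one point, nonnegative biorthogonal curvature already forces conformal flatness.
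\end{abstract}

\maketitle

\section{Introduction}

Two very different kinds of metrics have harmonic Weyl tensor, that is, satisfy $\delta W=0$. Locally conformally flat metrics depend on an arbitrary function. Metrics with parallel Ricci tensor are locally products of Einstein metrics. A basic rigidity question is whether a curvature sign leaves room for anything else. Throughout the paper, $(M^n,g)$ is a connected compact Riemannian manifold without boundary, $n\geq4$, with sectional curvature $K$ and scalar curvature $s$.

In dimension four this question grew out of the conjecture that $\mathbb S^4$ and $\mathbb{CP}^2$ are the only positively curved oriented Einstein manifolds. Yang \cite{Yang} proved the conjecture under a pinching condition. Costa and Ribeiro \cite{CR} then treated metrics with harmonic Weyl tensor, using the \emph{biorthogonal curvature}
$$K^\perp(P,P')=\tfrac12\big(K(P)+K(P')\big)$$
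of two mutually orthogonal planes $P,P'$. This definition makes sense for all $n\geq4$. Their result was sharpened as follows; see also \cite{CT,Costa}.

\begin{theorem}[Ribeiro, \cite{Ribeiro}]\label{thmR}
Let $(M^4,g)$ be oriented and analytic, with $\delta W=0$ and $s>0$. If $K^\perp\geq s^2/\big(24(3\Lambda+s)\big)$, where $\Lambda$ is the first positive eigenvalue of the Laplacian, then $(M,g)$ is locally conformally flat or is $\mathbb{CP}^2$ with a Fubini--Study metric.
\end{theorem}

Cheng \cite{Cheng} and Gursky and Malchiodi \cite{GM} have recently proved the Einstein conjecture under topological hypotheses, and the preprints \cite{OA1,OA2} announce a complete solution that includes nonnegative curvature. The four-dimensional theory rests on the splitting $W=W^+\oplus W^-$.

In higher dimensions there are two classical answers. The first assumes that the scalar curvature is constant.

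\begin{theorem}[Berger; see \cite{BE} and {\cite[16.9]{Besse}}]\label{thmBerger}
If $\delta W=0$, $s$ is constant and $K\geq0$, then the Ricci tensor is parallel.
\end{theorem}

The second, which extends a theorem of Tachibana \cite{Tachibana}, allows $s$ to vary but needs a stronger curvature hypothesis.

\begin{theorem}[Tran, \cite{Tran}]\label{thmTran}
If $\delta W=0$ and the curvature operator is nonnegative, then $(M,g)$ is locally conformally flat or locally symmetric.
\end{theorem}

Refinements such as \cite{PW,FL} also impose conditions on a curvature operator. Our main result shows that, for analytic metrics in dimensions five and six, the sign of the sectional curvature is enough.

\begin{theorem}\label{thmA}
Let $(M^n,g)$, $n=5$ or $6$, be a compact analytic Riemannian manifold with harmonic Weyl tensor and nonnegative sectional curvature. Then either
\begin{enumerate}
\item $g$ is locally conformally flat, or
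\item $g$ has parallel Ricci tensor.
\end{enumerate}
\end{theorem}

A positively curved metric is locally irreducible, and its fundamental group is finite. Kuiper's theorem \cite{Kuiper} therefore gives the following consequence.

\begin{corollary}
A compact analytic Riemannian manifold of dimension five or six with harmonic Weyl tensor and positive sectional curvature is Einstein or conformal to a spherical space form.
\end{corollary}

The curvature hypothesis of Theorem \ref{thmA} is sharp. If $F$ is Einstein, every warped product $dt^2+f(t)^2g_F$ on $\mathbb S^1\times F$ has harmonic Weyl tensor \cite[Chapter 16]{Besse}. Take $F=\mathbb{CP}^2$ or $\mathbb S^2\times\mathbb S^3$ and a generic analytic $f$ close to $1$. Then neither conclusion holds, although the negative part of $K$ is arbitrarily small. For $F=\mathbb{CP}^2$ these metrics even have positive biorthogonal curvature.

Much of the proof is independent of the dimension. Let $\ell$ denote the largest number of distinct eigenvalues of the Ricci tensor at a point of $M$.

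\begin{theorem}\label{thmB}
Let $(M^n,g)$, $n\geq4$, be compact and analytic, with $\delta W=0$ and $K\geq0$. If $\ell\leq2$ or $\ell\geq n-2$, then $g$ is locally conformally flat or has parallel Ricci tensor.
\end{theorem}

\begin{theorem}\label{thmC}
Let $(M^n,g)$, $n\geq4$, be compact and analytic, with $\delta W=0$ and nonnegative biorthogonal curvature. If $\ell=n$, then $g$ is locally conformally flat.
\end{theorem}

We have not been able to settle the range $3\leq\ell\leq n-3$ for $n\geq7$. Analyticity, which is also assumed in Theorem \ref{thmR}, is used in an essential way.

The difficulty is that $K\geq0$ does not give a sign to the curvature term in the Weitzenb\"ock formula for $W$. By a theorem of Derdzi\'nski and Shen \cite{DS}, negative directions of the curvature operator can occur only between two multiple Ricci eigenspaces, or inside an eigenspace of dimension at least four. We treat these two situations by different methods. In the first, the negative part is created by $\nabla Ric$, and we show that the same components of $\nabla Ric$ make $|\nabla W|^2$ large enough to absorb it. In the second, we abandon the Weitzenb\"ock formula and move the leaves of the eigenspace in a direction in which they shrink.

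Section 2 collects the formulas that we need. The theorems are proved in Section 3.

\section{Background}

Our sign convention is $K(x,y)=R(x,y,x,y)$ for orthonormal $x,y$, and $\Rc$ is the curvature operator on $\Lambda^2$. Curvature tensors carry the Hilbert--Schmidt norm of operators on $\Lambda^2$. The Schouten tensor $A$ satisfies
$$R=W+A\odot g,\qquad Ric=(n-2)A+(\tr A)g,$$
where $\odot$ is the Kulkarni--Nomizu product. From now on $g$ is analytic and $\delta W=0$. Equivalently, $A$ is a Codazzi tensor, that is, $T=\nabla A$ is totally symmetric. Then $W$ also satisfies the second Bianchi identity.

A bivector $\xi$ acts on tensors as an infinitesimal rotation. If $\{\xi_a\}$ is an orthonormal basis of $\Lambda^2$, the Weitzenb\"ock formula \cite{Tran,PW} reads
\begin{equation}\label{weitz}
\Delta|W|^2=2|\nabla W|^2+Q,\qquad Q=\sum_{a,b}\langle\Rc\xi_a,\xi_b\rangle\langle\xi_aW,\xi_bW\rangle .
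\end{equation}
Suppose that
\begin{equation}\label{star}
|\nabla W|^2+Q\geq0
\end{equation}
on a dense set. Integrating \eqref{weitz} gives $\nabla W=0$. By a theorem of Derdzi\'nski and Roter \cite{DR}, $g$ is then locally conformally flat or locally symmetric. Note that \eqref{star} holds wherever $\Rc\geq0$.

The set $M_0$ on which $A$ has $\ell$ distinct eigenvalues is open and, by analyticity, dense. Locally on $M_0$ we have smooth eigenvalues $\lambda_i$ and eigenbundles $V_i$. We write $\lambda_{ij}=\lambda_i-\lambda_j$. The Derdzi\'nski--Shen theorem \cite{DS} states that
\begin{equation}\label{DS}
\Rc\ \text{ preserves each of the spaces }\Lambda^2V_i\text{ and }V_i\wedge V_j .
\end{equation}
The same then holds for $W$. By the first Bianchi identity, if $u,u'\in V_i$ and $v,v'\in V_j$ with $i\ne j$, then $R(u,v,u',v')$ is symmetric in $u,u'$ and in $v,v'$. If $K\geq0$, then $\Rc\geq0$ on $\Lambda^2V_i$ when $\dim V_i\leq3$, and on $V_i\wedge V_j$ when one factor is a line, because all elements of these spaces are decomposable.

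Write $\nabla=D+\Gamma$, where the metric connection $D$ preserves every $V_i$ and $\Gamma_xV_i\perp V_i$. Differentiating the eigenvalue equation gives
\begin{equation}\label{Gamma}
T(x,y,z)=(x\lambda_j)\langle y,z\rangle+\lambda_{jk}\langle\Gamma_xy,z\rangle,\qquad y\in V_j,\ z\in V_k .
\end{equation}
The symmetry of $T$ has the following standard consequences. If $\dim V_i\geq2$, then $\lambda_i$ is constant along $V_i$. For $u,u'\in V_i$ and $v\in V_j$, $j\neq i$, we have
\begin{equation}\label{H}
\Gamma_uu'=\langle u,u'\rangle H_i,\qquad \langle H_i,v\rangle=\frac{v\lambda_i}{\lambda_{ij}} .
\end{equation}
Thus $V_i$ is integrable, and its leaves are umbilical with mean curvature vector $H_i$. We denote by $T_k(x,y)\in V_k$ the vector dual to $T(x,y,\cdot)|_{V_k}$.

For constant eigenvalues, the next formula is the one underlying Cartan's identity; see \cite[Appendix A]{LQW}.

\begin{lemma}\label{lemK}
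For unit vectors $u\in V_i$ and $v\in V_j$, $i\neq j$,
\begin{align}\label{mixed}
K(u,v)={}&\langle D_uH_j,u\rangle-\langle H_j,u\rangle^2+\langle D_vH_i,v\rangle-\langle H_i,v\rangle^2-\langle H_i,H_j\rangle\nonumber\\
&+2\sum_{k\neq i,j}\frac{|T_k(u,v)|^2}{\lambda_{ik}\lambda_{jk}} .
\end{align}
In particular, there are symmetric forms $p$ on $V_i$ and $p'$ on $V_j$ such that, for all $u\in V_i$, $v\in V_j$,
\begin{equation}\label{biquad}
R(u,v,u,v)=p(u,u)|v|^2+|u|^2p'(v,v)+2\sum_{k\neq i,j}\frac{|T_k(u,v)|^2}{\lambda_{ik}\lambda_{jk}} .
\end{equation}
\end{lemma}

\begin{proof}
Extend $u,v$ to unit sections with $Du=Dv=0$ at the point. Since the curvature of $D$ preserves $V_j$,
$$K(u,v)=u\langle\Gamma_vv,u\rangle-v\langle\Gamma_uv,u\rangle-\langle\Gamma_{[u,v]}v,u\rangle-\langle\Gamma_vv,\Gamma_uu\rangle+\langle\Gamma_uv,\Gamma_vu\rangle .$$
Here $[u,v]=\Gamma_uv-\Gamma_vu$, and
$$\Gamma_uv=-\langle H_i,v\rangle u+\sum_{k\ne i,j}\frac{T_k(u,v)}{\lambda_{jk}},\qquad
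\Gamma_vu=-\langle H_j,u\rangle v+\sum_{k\ne i,j}\frac{T_k(u,v)}{\lambda_{ik}} .$$
Substituting and using \eqref{Gamma} and \eqref{H} gives \eqref{mixed}.
\end{proof}

\begin{lemma}\label{lemB}
Let $i,j,k$ be distinct, and let $u,u',u''\in V_i$, $v\in V_j$, $w\in V_k$. Then
\begin{equation}\label{gradW}
\lambda_{jk}(\nabla_uW)(u',v,u'',w)=W\big(u',v,u'',T_j(u,w)\big)-W\big(u',T_k(u,v),u'',w\big)
\end{equation}
and
\begin{equation}\label{bianchi}
\lambda_{jk}R\big(u,u',u'',T_i(v,w)\big)=\Phi(u,u')-\Phi(u',u),
\end{equation}
where $\Phi(u,u')=\lambda_{ij}R\big(u',T_k(u,v),u'',w\big)-\lambda_{ik}R\big(u',v,u'',T_j(u,w)\big)$.
\end{lemma}

\begin{proof}
On arguments for which $W$ vanishes by \eqref{DS}, so does $D_xW$. On such arguments $\nabla_xW$ is therefore minus the sum of the four terms obtained by applying $\Gamma_x$ to one argument. In $(\nabla_uW)(u',v,u'',w)$ only the $V_k$-component of $\Gamma_uv$ and the $V_j$-component of $\Gamma_uw$ contribute. This proves \eqref{gradW}, and the same formula holds for $R$. In the same way,
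\begin{align*}
\lambda_{ik}(\nabla_vR)(u,u',u'',w)={}&R\big(u,u',u'',T_i(v,w)\big)\\
&+R\big(u',T_k(u,v),u'',w\big)-R\big(u,T_k(u',v),u'',w\big).
\end{align*}
Now \eqref{bianchi} is the identity
$$(\nabla_uR)(u',v,u'',w)-(\nabla_{u'}R)(u,v,u'',w)+(\nabla_vR)(u,u',u'',w)=0 .\qedhere$$
\end{proof}

\section{Proof of the Main Results}

\subsection{Proof of Theorem \ref{thmC}}

At a point of $M_0$ let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $A$. By \eqref{DS}, the bivectors $e_i\wedge e_j$ diagonalize $\Rc$ and $W$. Call the eigenvalues $K_{ij}$ and $w_{ij}$. For fixed $i\neq j$, the $n-2$ numbers $w_{ik}-w_{jk}$, $k\ne i,j$, have sum zero. Hence
$$|(e_i\wedge e_j)W|^2=2\sum_{k\neq i,j}(w_{ik}-w_{jk})^2=\frac2{n-2}\sum_{\{k,l\}\cap\{i,j\}=\emptyset}(w_{ik}+w_{jl}-w_{il}-w_{jk})^2 .$$
The last square is unchanged when the pairs $\{i,j\}$ and $\{k,l\}$ are exchanged. Therefore
$$Q=\frac1{n-2}\sum_{\{i,j\}}\ \sum_{\{k,l\}\cap\{i,j\}=\emptyset}(K_{ij}+K_{kl})(w_{ik}+w_{jl}-w_{il}-w_{jk})^2\geq0 .$$
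So \eqref{star} holds. The metric cannot be locally symmetric, since its Ricci eigenlines would be parallel and it would be flat. Thus it is locally conformally flat.\qed

\medskip
For the rest of the paper we assume that $K\geq0$.

\subsection{Eigenvalues of small multiplicity}

Fix a point of $M_0$. Suppose that the tangent space is an orthogonal sum of planes and lines $U_i$, each contained in an eigenspace of $A$, and that $\Rc$ preserves every $\Lambda^2U_i$ and $U_i\wedge U_j$. If $U_i$ and $U_j$ are distinct planes, then on $U_i\wedge U_j\cong U_i\otimes U_j$ we can write
\begin{equation}\label{block}
\Rc=a_{ij}+P_{ij}+P_{ji}+r_{ij} .
\end{equation}
Here $a_{ij}$ is a scalar, $P_{ij}$ and $P_{ji}$ are trace-free symmetric operators acting on the factors $U_i$ and $U_j$ respectively, and $r_{ij}\in S^2_0U_i\otimes S^2_0U_j$. The corresponding block of $W$ differs from \eqref{block} by a scalar. By the singular value decomposition,
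$$r_{ij}=\rho_+\,\sigma_+\otimes\sigma'_++\rho_-\,\sigma_-\otimes\sigma'_-,\qquad\rho_+\geq\rho_-\geq0,$$
where $\sigma_\pm$ are anticommuting orthogonal reflections of $U_i$, and $\sigma'_\pm$ are such reflections of $U_j$.

\begin{lemma}\label{lemQ}
In this situation $Q\geq-16\sum\rho_+\rho_-^2$, where the sum runs over the unordered pairs of planes.
\end{lemma}

\begin{proof}
The quantity $Q$ is a sum of contributions from the invariant blocks of $\Rc$. Only a block formed by two planes, say $U_1\wedge U_2$, can contribute negatively. Put $E=U_1\oplus U_2$ and split $W$ orthogonally under $SO(E)$. Apart from invariant pieces, the components are the Weyl part $C$ of $W|_E$, the trace-free Ricci part of $W|_E$, and the symmetric tensors $W(\cdot,x,\cdot,y)|_E$ with $x,y\perp E$. The contribution of the block is the sum of the contributions of these components.

Every component other than $C$ is a symmetric tensor $Z$ on $E$ preserving $U_1$ and $U_2$. In eigenbases $\{u_\alpha\}$ of $U_1$ and $\{v_\beta\}$ of $U_2$, its contribution is a positive multiple of
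$$\sum_{\alpha,\beta}K(u_\alpha,v_\beta)\big(Z(u_\alpha,u_\alpha)-Z(v_\beta,v_\beta)\big)^2\geq0 .$$

It remains to consider $C$. Put $a=a_{12}$ and $b=\frac12(K(U_1)+K(U_2))\geq0$. On $U_1\otimes U_2$ the Hodge star of $E$ is $\pm\sigma_+\sigma_-\otimes\sigma'_+\sigma'_-$. It anticommutes with $P_{12}$ and $P_{21}$ and commutes with $r_{12}$. Hence the compressions of $\Rc$ to $\Lambda^\pm E$ have eigenvalues $b$, $a+d$, $a-d$, where $d=\rho_++\rho_-$ for one sign and $d=\rho_+-\rho_-$ for the other. The last two eigenvectors lie in $U_1\wedge U_2$, and $C^\pm$ is the trace-free part of the compression.

If $\omega$ runs through these unit eigenvectors, the tensors $\omega C$ are mutually orthogonal. Moreover, $|\omega C|^2$ is four times the squared difference of the other two eigenvalues on the same half of $\Lambda^2E$. Thus $C$ contributes
$$4\sum_{d=\rho_+\pm\rho_-}\Big[(a+d)(b-a+d)^2+(a-d)(b-a-d)^2\Big]=16\big[ab^2+(a-2b)x\big],$$
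where $x=a^2-\rho_+^2-\rho_-^2$.

In eigenbases of $\sigma_+$ and $\sigma'_+$, two of the mixed sectional curvatures add up to $2(a-\rho_+)$. So $a\geq\rho_+$. If $x\geq0$, then $a(b^2+x)\geq2ab\sqrt x\geq2bx$, and the contribution is nonnegative. If $x<0$, it is at least $16ax$. Since $ax$ is nondecreasing in $a$ for $a\geq\rho_+$, we have $ax\geq-\rho_+\rho_-^2$.
\end{proof}

We now show that the gradient term makes up for this loss.

\begin{lemma}\label{lemTwo}
Suppose that the decomposition above has exactly two planes $U_1\subset V_1$ and $U_2\subset V_2$, and that $V_k=\mathbb Re_k$, $|e_k|=1$, for $k\geq3$. Suppose also that $T_1(U_2,e_k)\subset U_1$ and $T_2(U_1,e_k)\subset U_2$. Then \eqref{star} holds at the point.
\end{lemma}

\begin{proof}
Fix $k\geq3$. Choose orthonormal bases of $U_1$ and $U_2$ with $T(u_\alpha,v_\beta,e_k)=t_\alpha\delta_{\alpha\beta}$, and set $\theta_k=t_1^2+t_2^2$. The part of the form $2T(u,v,e_k)^2$ that is trace-free in both variables has singular values $\theta_k/2$ and $|t_1t_2|$. Since $\rho_+$ is a norm, \eqref{biquad} gives
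\begin{equation}\label{rho}
\rho_+\leq\frac12\sum_{k\geq3}\frac{\theta_k}{|\lambda_{1k}\lambda_{2k}|} .
\end{equation}
For $\alpha\neq\beta$ and $u',u''\in U_1$, formula \eqref{gradW} reads
$$\lambda_{2k}(\nabla_{u_\alpha}W)(u',v_\beta,u'',e_k)=t_\alpha W(u',v_1,u'',v_2).$$
The trace-free part of $W(\cdot,v_1,\cdot,v_2)$ on $U_1$ is $\sum_\pm\rho_\pm\langle\sigma'_\pm v_1,v_2\rangle\sigma_\pm$. Its squared norm is at least $2\rho_-^2$, because $\sum_\pm\langle\sigma'_\pm v_1,v_2\rangle^2=1$. Each of these entries occurs twice in the symmetric operator $\nabla_{u_\alpha}W$. Together they contribute at least $4\rho_-^2\theta_k/\lambda_{2k}^2$ to $|\nabla W|^2$.

Exchanging the two planes, or changing $k$, gives different components of $\nabla W$. By \eqref{rho},
$$|\nabla W|^2\geq4\rho_-^2\sum_{k\geq3}\theta_k\Big(\frac1{\lambda_{1k}^2}+\frac1{\lambda_{2k}^2}\Big)\geq16\rho_+\rho_-^2 .$$
Lemma \ref{lemQ} completes the proof.
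\end{proof}

\begin{proposition}\label{propSmall}
Inequality \eqref{star} holds at every point of $M_0$ if $\ell\geq n-2$. If $n=6$, it also holds at the points of $M_0$ where the multiplicities are $(3,2,1)$ or $(2,2,2)$.
\end{proposition}

\begin{proof}
Let $\ell\geq n-2$. If at most one eigenvalue is multiple, its multiplicity is at most three and $\Rc\geq0$. Otherwise there are two double eigenvalues and the others are simple, so Lemma \ref{lemTwo} applies.

\smallskip
\emph{Multiplicities $(3,2,1)$.} Let $V_3=\mathbb Re$ and $U_1=T_1(V_2,e)\subset V_1$. Take $\nu\in V_1$ orthogonal to $U_1$, so that $T(\nu,V_2,e)=0$. Polarizing \eqref{biquad} gives
$$R(\nu,v,u,v')=p(\nu,u)\langle v,v'\rangle,\qquad u\in U_1,\quad v,v'\in V_2 .$$
Apply \eqref{bianchi} with $(i,j,k)=(2,1,3)$ to the vectors $v,v',v',\nu,e$, where $v,v'$ are orthonormal. It gives $p(\nu,T_1(v,e))=0$. Hence
\begin{equation}\label{nu}
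R(\nu,V_2,U_1,V_2)=0 .
\end{equation}

Suppose first that $\dim U_1\leq1$. By \eqref{nu}, $\Rc$ preserves $U_1\wedge V_2$, which consists of decomposable bivectors. On its complement in $V_1\wedge V_2$, formula \eqref{biquad} shows that $\Rc$ has an eigenbasis of decomposable bivectors. Thus $\Rc\geq0$.

Now let $\dim U_1=2$. For $u',u''\in U_1$, formula \eqref{bianchi} with $(i,j,k)=(1,2,3)$ and \eqref{nu} give
$$\lambda_{23}R\big(\nu,u',u'',T_1(v,e)\big)=-\lambda_{12}\,T(u',v,e)\,R(\nu,e,u'',e).$$
Taking $u'=u''=T_1(v,e)$ shows that $R(\nu,e,U_1,e)=0$. The same identity then gives $R(\nu,U_1,U_1,U_1)=0$. Hence $\Rc$ preserves the blocks of the decomposition $U_1\oplus V_2\oplus\mathbb R\nu\oplus\mathbb Re$, and Lemma \ref{lemTwo} applies.

\smallskip
\emph{Multiplicities $(2,2,2)$.} We take $U_i=V_i$ and regard $T$ as an element of $V_1\otimes V_2\otimes V_3$, on which the operators in \eqref{block} act. Contract \eqref{bianchi} over $u',u''$ and divide by $\lambda_{ij}\lambda_{ik}$. The result is
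$$\frac{P_{ki}-P_{ik}-r_{ik}}{\lambda_{ik}}\,T-\frac{P_{ji}-P_{ij}-r_{ij}}{\lambda_{ij}}\,T\in\mathbb R\,T .$$
The operator $(P_{ji}-P_{ij})/\lambda_{ij}$ is symmetric in $i,j$, so these terms cancel in the cyclic sum. We obtain
\begin{equation}\label{eigen}
\Big(\frac{r_{12}}{\lambda_{12}}+\frac{r_{23}}{\lambda_{23}}+\frac{r_{31}}{\lambda_{31}}\Big)T\in\mathbb R\,T .
\end{equation}

Choose complex conjugate null vectors $z_i^\pm\in V_i\otimes\mathbb C$ with $\langle z_i^+,z_i^-\rangle=1$. For signs $\alpha,\beta,\gamma$ put $T_{\alpha\beta\gamma}=T(z_1^\alpha,z_2^\beta,z_3^\gamma)$, and let a bar reverse a sign. Set $c_{ij}=1/(\lambda_{ik}\lambda_{jk})$. By \eqref{biquad},
\begin{equation}\label{null}
W(z_1^\alpha,z_2^\beta,z_1^\alpha,z_2^\beta)=4c_{12}T_{\alpha\beta+}T_{\alpha\beta-},
\end{equation}
and $r_{12}$ maps $z_1^\alpha\otimes z_2^\beta$ to this multiple of $z_1^{\bar\alpha}\otimes z_2^{\bar\beta}$. Consequently the two moduli occurring in \eqref{null} are $\rho_+\pm\rho_-$, and
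$$(r_{12}T)_{\alpha\beta\gamma}=4c_{12}|T_{\alpha\beta\bar\gamma}|^2\,T_{\alpha\beta\gamma}.$$
Analogous formul\ae{} hold for the other two pairs. The number $c_{ij}/\lambda_{ij}$ is the same for the three terms of \eqref{eigen}. Therefore
$$|T_{\bar\alpha\beta\gamma}|^2+|T_{\alpha\bar\beta\gamma}|^2+|T_{\alpha\beta\bar\gamma}|^2$$
takes the same value whenever $T_{\alpha\beta\gamma}\neq0$. The eight components form four conjugate pairs, and we conclude that all the nonzero ones have the same modulus $t$.

If none, one or all four of the pairs are nonzero, every $\rho_-$ vanishes and $Q\geq0$ by Lemma \ref{lemQ}. In the two remaining cases we can rotate the $z_i^\pm$ so that all nonzero components equal $t$. Whenever $T_{\alpha\beta\gamma}=0$, formul\ae{} \eqref{gradW} and \eqref{null} give
\begin{align}\label{entry}
\lambda_{23}(\nabla_{z_1^\alpha}W)(z_1^+,z_2^\beta,z_1^+,z_3^\gamma)={}&4c_{12}T_{+\beta+}T_{+\beta-}T_{\alpha\bar\beta\gamma}\nonumber\\&-4c_{13}T_{++\gamma}T_{+-\gamma}T_{\alpha\beta\bar\gamma}.
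\end{align}
Counting its conjugate and the transposes, such an entry contributes four times its squared modulus to $|\nabla W|^2$.

Suppose that two pairs are nonzero. After renumbering and reorienting the planes, $T_{+++}=T_{++-}=t$. Only $r_{12}$ is nonzero, and it has $\rho_\pm=2t^2|c_{12}|$. For $(\alpha,\beta,\gamma)=(-,+,+)$, the right side of \eqref{entry} is $4c_{12}t^3$. Using also the entry with $V_1$ and $V_2$ exchanged, we find
$$|\nabla W|^2\geq64t^6c_{12}^2\big(\lambda_{13}^{-2}+\lambda_{23}^{-2}\big)\geq128t^6|c_{12}|^3\geq-Q .$$

Suppose that three pairs are nonzero. After reorienting, $T_{+++}=0$, and we may order the eigenvalues so that $\lambda_1<\lambda_2<\lambda_3$. Then $a=c_{12}$ and $b=c_{23}$ are positive, and $c=-c_{13}=a+b$. Each $r_{ij}$ has $\rho_\pm=2t^2|c_{ij}|$, so
$$Q\geq-128t^6(a^3+b^3+c^3)\geq-256t^6c^3 .$$
For $(\alpha,\beta,\gamma)=(-,-,-)$, the right side of \eqref{entry} is $4t^3(a+c)$. Use also the entry with $V_1$ and $V_3$ exchanged. Since $\lambda_{23}^{-2}=ac/b$ and $\lambda_{12}^{-2}=bc/a$, we get
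$$|\nabla W|^2\geq64t^6c\Big(\frac ab(a+c)^2+\frac ba(b+c)^2\Big)\geq128t^6c(a+c)(b+c)\geq256t^6c^3 .\qedhere$$
\end{proof}

\subsection{Eigenvalues of large multiplicity}

Consider an open set on which $A$ has an eigenvalue $\lambda$ of multiplicity $m\geq3$, with eigenbundle $V$ and mean curvature vector $H$, and $q=n-m\in\{1,2\}$ simple eigenvalues $\lambda_j$, with unit eigenvectors $e_j$. If $q=2$, assume also that
\begin{equation}\label{hol}
T(V,e_1,e_2)=0 .
\end{equation}
By \eqref{Gamma}, every sum of eigenbundles is integrable. Since $V$ is umbilical, there are local coordinates $(y,x)\in\mathbb R^m\times\mathbb R^q$ in which
$$g=f(x,y)^2g_0(y)+\sum_jh_j(x,y)^2dx_j^2 .$$
Write $\partial_j=\partial/\partial x_j=h_je_j$ and $H=-\sum\alpha_je_j$, so that $\partial_j\log f=\alpha_jh_j$. Let $\bar\nabla$ be the Levi-Civita connection of the leaves of $V$.

\begin{lemma}\label{lemLeaf}
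The functions $\lambda$, $\alpha_j$ and $b_j=h_j(\lambda_j-\lambda)$ depend only on $x$. There are functions $\kappa_j(x)$ such that, for every unit vector $u\in V$,
\begin{equation}\label{jacobi}
\bar\nabla^2h_j(u,u)=\kappa_j-\big(K(u,e_j)+|H|^2\big)h_j,\qquad\partial_j|H|^2=-2\alpha_j\kappa_j .
\end{equation}
Moreover, $\kappa_j\geq0$. If $H$ vanishes on an open set, the Ricci tensor of $M$ is parallel.
\end{lemma}

\begin{proof}
We treat $q=2$. For $q=1$, omit the terms with index $2$. We know that $\lambda=\lambda(x)$. For $u\in V$ and $i\neq j$, formula \eqref{H} says
$$u\lambda_j=(\lambda-\lambda_j)\,u\log h_j,\qquad\partial_j\lambda=(\lambda_j-\lambda)\,\partial_j\log f,\qquad\partial_i\lambda_j=\lambda_{ij}\,\partial_i\log h_j .$$
The first equation gives $b_j=b_j(x)$. The second gives $\alpha_j=\partial_j\lambda/b_j$. The third becomes
$$\partial_ih_j=h_i(\alpha_ih_j+\beta_i),\qquad\beta_i=\partial_ib_j/b_i=\beta_i(x).$$
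Put $\eta_i=\partial_i\alpha_j-\alpha_i\beta_j$. Equating mixed partial derivatives of $\log f$ and of $\lambda$ gives $h_2\eta_1=h_1\eta_2$ and $b_2\eta_1=b_1\eta_2$. As $b_1/h_1\neq b_2/h_2$, we obtain $\eta_1=\eta_2=0$. Now define $\kappa_j=-\partial_j\alpha_j-\alpha_i\beta_i$, where $i\neq j$. The first formula in \eqref{jacobi} is \eqref{mixed}, and the second follows from $\eta_j=0$.

Let $\gamma$ be a unit speed geodesic of a leaf. Along $\gamma$ we have
$$\nabla_{\dot\gamma}\dot\gamma=-\sum_j\alpha_je_j,\qquad\nabla_{\dot\gamma}e_j=\alpha_j\dot\gamma,$$
with constant $\alpha_j$. These equations extend $(\gamma,e_j)$ analytically to all of $\mathbb R$, because $M$ is compact. The linear equation
$$h_j''=\kappa_j-\big(K(\dot\gamma,e_j)+|H|^2\big)h_j,$$
in which $\kappa_j$ and $|H|$ are constants, then extends $h_j$ as well. The identity $h_j\big(A(e_j,e_j)-\lambda\big)=b_j\neq0$ persists by analyticity, so $h_j>0$ on $\mathbb R$. If $\kappa_j\leq0$, then $h_j$ is concave, hence constant, and this forces $\kappa_j=0$. Thus $\kappa_j\geq0$, and $h_j$ is constant along any leaf on which $\kappa_j=0$.

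Finally, suppose $H=0$ on an open set. There $\lambda$ is constant and $\kappa_j=0$. So $f=f(y)$ and $h_j=h_j(x)$, and the metric is a product. Its first factor has Ricci tensor $\big((n-2)\lambda+\tr A\big)g|_V$. By Schur's lemma $\tr A$ is constant on an open set, and hence on $M$. Theorem \ref{thmBerger} applies.
\end{proof}

The local structure of Codazzi tensors with two eigenvalues is well understood; see \cite[Chapter 16]{Besse} and \cite{CMM}. We need the following global statement.

\begin{proposition}\label{propTwo}
If $\ell=2$, then $g$ is locally conformally flat or has parallel Ricci tensor.
\end{proposition}

\begin{proof}
Here $M_0$ is the set where the trace-free part $\mathring A$ is nonzero. Let $U$ be a component of $M_0$ containing a maximum point of $|\mathring A|$.

Suppose that both eigenvalues are multiple on $U$. The function $\psi=\log|\lambda_{12}|$ attains its maximum in $U$, and $\nabla\psi=H_1+H_2$ by \eqref{H}. For unit vectors $u\in V_1$, $v\in V_2$, formula \eqref{mixed} gives
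$$\nabla^2\psi(u,u)+\nabla^2\psi(v,v)+|\nabla\psi|^2\geq K(u,v)\geq0 .$$
Sum over orthonormal bases and apply the strong maximum principle. It follows that $\psi$ is constant, so $H_1=H_2=0$. Hence $\nabla A=0$ on $U$, and therefore on $M$.

Suppose now that the multiplicities are $m=n-1$ and $1$, so that Lemma \ref{lemLeaf} applies. We may assume that $W\not\equiv0$ and that $H\not\equiv0$ on $U$. Let $L$ be a leaf of $V$ in $U$ with $H\neq0$, and put $N=1/|\lambda_1-\lambda|$. On $L$ this function is locally a constant multiple of $h_1$. So, for a constant $\kappa$ and all unit $u$,
\begin{equation}\label{lapse}
\bar\nabla^2N(u,u)=\kappa-\big(K(u,e_1)+|H|^2\big)N .
\end{equation}
In particular $N''\leq\kappa$ along unit speed geodesics of $L$. A geodesic of finite length thus stays in a compact subset of $U$, and $L$ is complete. Its sectional curvature is at least $|H|^2$ by the Gauss equation, so $L$ is compact.

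The Gauss equation and \eqref{lapse} also show that $L$ has constant scalar curvature $m(m-1)(2\lambda+|H|^2)$, and that its trace-free Ricci tensor $Z$ satisfies
$$NZ=(\bar\nabla^2N)^\circ .$$
We use the integration argument familiar from the critical point equation \cite[Chapter 4]{Besse}. Since $Z$ is divergence free,
$$\int_LN|Z|^2=\int_L\langle Z,\bar\nabla^2N\rangle=0 .$$
Thus $L$ is Einstein and $\bar\nabla^2N$ is pure trace. By Obata's theorem \cite{Obata}, either $N$ is constant on $L$ or $L$ has constant curvature. In the second case $R$ is invariant under $O(V)$ along $L$, and so $W=0$ there.

Choose an open subset of $U$ on which both $H$ and $W$ are nowhere zero. There $h_1$ and $\partial_1\log f$ depend only on $x$. Hence
$$g=dt^2+f(t)^2g_L,$$
with $f'\neq0$ and $g_L$ Einstein. Along a $t$-geodesic $\gamma$, the function $f^4|W|^2$ is a positive constant. Also $f''=-K(u,\dot\gamma)f$ for any parallel unit field $u\perp\dot\gamma$. Extend $\gamma$ and $u$ to $\mathbb R$, and extend $f$ by this linear equation. By analyticity $f^4|W|^2$ remains constant, so $f$ never vanishes. Then $f$ is positive and concave on $\mathbb R$, hence constant. This contradicts $f'\neq0$.
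\end{proof}

In the last case the eigenvalues may collide at the point where we wish to apply a maximum principle. The curvature operator itself allows us to continue $V$ across such points.

\begin{proposition}\label{propFour}
Suppose that $n=6$ and that the multiplicities on $M_0$ are $(4,1,1)$. Then $\Rc\geq0$ on $M$, or the Ricci tensor is parallel.
\end{proposition}

\begin{proof}
Let $-\mu$ be the smallest eigenvalue of $\Rc$, and assume that the open set $O=\{\mu>0\}$ is nonempty. At a point of $O\cap M_0$, every negative eigenspace of $\Rc$ lies in $\Lambda^2V$.

We first check \eqref{hol} on $O\cap M_0$. Let $\tau\in V$ be dual to $T(\cdot,e_1,e_2)|_V$, and suppose that $\tau\neq0$. By \eqref{bianchi}, $R(u,u',u'',\tau)=0$ for all $u,u',u''\in V\cap\tau^\perp$. So $\Rc$ preserves $\tau\wedge V$ and $\Lambda^2(V\cap\tau^\perp)$. Both spaces consist of decomposable bivectors, which contradicts $\mu>0$. Thus Lemma \ref{lemLeaf} applies on $O\cap M_0$.

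Next we extend $V$ to $O$. Given $p\in O$, choose $\delta\in(0,\mu(p))$ such that $-\delta$ is not an eigenvalue of $\Rc_p$. Near $p$, the eigenspaces with eigenvalues below $-\delta$ add up to a smooth vector bundle. Let $\zeta$ be a nowhere vanishing local section of it. Since $K\geq0$, the bivector $\zeta$ is nowhere decomposable, so its rank is at least four. On the dense set $M_0$ it lies in $\Lambda^2V$, so its rank is exactly four everywhere. The image of $\zeta$ is a smooth extension of $V$. Therefore $V$ and $H$ are smooth on $O$, and the negative eigenspaces of $\Rc$ lie in $\Lambda^2V$ throughout $O$.

By Lemma \ref{lemLeaf}, it suffices to show that $H=0$ on $O$. If not, the function
$$F=\mu\arctan|H|^2,$$
extended continuously by zero outside $O$, has a positive maximum at some $p\in O$.

At a point of $O\cap M_0$ near $p$, choose $X\in\{\pm e_1,\pm e_2\}$ with $\langle H,X\rangle\geq|H|/\sqrt2$. By \eqref{jacobi} and $\kappa_j\geq0$,
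\begin{equation}\label{mono1}
X|H|^2\geq0 .
\end{equation}
Let $E=R(X,\cdot,X,\cdot)|_V\geq0$. For $u_1,\dots,u_4\in V$, equations \eqref{DS} and \eqref{H} give
\begin{align*}
(\nabla_{u_1}R)(X,u_2,u_3,u_4)=\langle H,X\rangle\big[&R(u_1,u_2,u_3,u_4)\\
&-\langle u_1,u_3\rangle E(u_2,u_4)+\langle u_1,u_4\rangle E(u_2,u_3)\big].
\end{align*}
By the second Bianchi identity, $\nabla_XR=\langle H,X\rangle(2R-E\odot g)$ on $V$. Since $E\odot g$ is a nonnegative operator,
\begin{equation}\label{mono2}
\langle(\nabla_X\Rc)\xi,\xi\rangle\leq2\langle H,X\rangle\langle\Rc\xi,\xi\rangle\qquad\text{for all }\xi\in\Lambda^2V .
\end{equation}

Let the point tend to $p$ and pass to a subsequence. We obtain a unit vector $X\in T_pM$ that satisfies $\langle H,X\rangle>0$, \eqref{mono1} and \eqref{mono2}. Take for $\xi$ a unit eigenvector of $\Rc_p$ with eigenvalue $-\mu$, and transport it in parallel along the geodesic with velocity $X$. By \eqref{mono2}, the lower right derivative of $\mu$ along this geodesic is at least $2\langle H,X\rangle\mu>0$. Together with \eqref{mono1}, this contradicts the maximality of $F(p)$.
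\end{proof}

\subsection{Proofs of Theorems \ref{thmB} and \ref{thmA}}

If $\ell=1$, the metric is Einstein. The case $\ell=2$ is Proposition \ref{propTwo}. If $\ell\geq n-2$, Proposition \ref{propSmall} gives \eqref{star} on $M_0$, so $g$ is locally conformally flat or locally symmetric. This proves Theorem \ref{thmB}.

Theorem \ref{thmB} contains the case $n=5$ of Theorem \ref{thmA}. For $n=6$ it leaves only $\ell=3$. Having an eigenvalue of multiplicity at least four is an analytic condition on $A$, so it holds on all of $M$ if it holds on an open set. Hence there are two possibilities.

If the multiplicities are $(4,1,1)$ throughout $M_0$, Proposition \ref{propFour} shows that either the Ricci tensor is parallel or \eqref{star} holds. Otherwise they are $(3,2,1)$ or $(2,2,2)$ at every point of $M_0$, and \eqref{star} holds by Proposition \ref{propSmall}. In all cases $g$ is locally conformally flat or has parallel Ricci tensor.\qed

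\end{document}
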